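\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Cur}{Cur}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gc}{gc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lc}{lc}
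\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\fil}{F}

\begin{document}

\title[Locality of semisimple Lie pseudoalgebras]
{Locality of Semisimple Lie Pseudoalgebras\\ and of their Irreducible Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\dd$ be a finite-dimensional Lie algebra and $H=U(\dd)$. We study non-local Lie pseudoalgebras of finite rank, whose structure constants may be arbitrary fractions of elements of $H\otimes H$, or arbitrary formal pseudodifferential operators with rational homogeneous components. We show that the Jacobi identity forces locality: modulo the center, the derived algebra always comes from a canonical finite Lie pseudoalgebra over $H$. We deduce that all semisimple non-local Lie pseudoalgebras, and all their irreducible modules, are local. This classifies the simple and semisimple linear Poisson brackets of this kind in any number of space variables. We also prove that every finite simple non-local Lie conformal algebra in the sense of De Sole and Kac has a polynomial $\la$-bracket, and so is a Virasoro or a current algebra.
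\end{abstract}

\maketitle

\section{Introduction}

A Lie pseudoalgebra over $H=U(\dd)$ encodes a translation invariant Lie bracket given by bidifferential operators or, dually, a linear local Poisson bracket in $\dim\dd$ space variables. The simple ones that are finite, i.e., finitely generated over $H$, were classified in \cite{DK} when $\dim\dd=1$ and in \cite{BDK} in general. They are currents over a simple Lie algebra or over one of the pseudoalgebras of type $W,S,H,K$. Their finite irreducible modules are the subject of \cite{CK,BDK1,BDK2,BDK3,D}. In this paper we drop the assumption that brackets and actions be given by differential operators.

All of the above results, like Kirillov's earlier work in rank one \cite{Ki}, rest on that assumption. It is what provides a linearly compact annihilation algebra, and thus brings in Cartan's classification. However, many Poisson brackets of integrable equations are not local \cite{MN}. A rigorous theory for them, in one space variable, is due to De Sole and Kac \cite{DSK}, who allow $\la$-brackets to be Laurent series in $\la^{-1}$. Such brackets also arise from logarithmic vertex algebras \cite{BV}.

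Linear non-local brackets are easily produced by a pseudodifferential change of generators. For instance, writing the Virasoro generator as $\pa u$ gives
\begin{equation}\label{potvir}
\{u_\la u\}=-\Big(\frac1\la+\frac1{\la+\pa}\Big)\pa u .
\end{equation}
There are many others, since every skew-symmetric symbol defines a two-step nilpotent bracket. One would like to know whether the non-local theory contains new \emph{simple} objects. I know of no earlier answer, even when $\dim\dd=1$.

We show that it does not. Let $Q$ be the skew field of fractions of $H$, and $E\supset Q$ the skew field of formal pseudodifferential operators described in Section~\ref{ssymb}. Let $K$ be either of them. A \emph{non-local Lie pseudoalgebra} is a finite-dimensional vector space over $K$, with a pseudobracket whose structure constants lie in the corresponding skew field for $H\otimes H$. No restriction is placed on their poles. We call it \emph{local} if it is isomorphic to $K\otimes_HA$ for a finite Lie pseudoalgebra $A$ over $H$. Our main result is the following.

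\medskip
\noindent{\bf Theorem.}
{\em Let $L$ be a non-local Lie pseudoalgebra, with center $Z$.
\begin{itemize}
\item[(i)] The derived algebra of $L/Z$ is local.
\item[(ii)] If $L$ is semisimple, then $L=K\otimes_HA$ for a unique finite semisimple Lie pseudoalgebra $A\subset L$, and $L$ is simple exactly when $A$ is. Thus the simple non-local Lie pseudoalgebras are obtained from the currents over simple Lie algebras and over the pseudoalgebras of type $W,S,H,K$.
\item[(iii)] In the situation of {\rm(ii)}, $V\mapsto K\otimes_HV$ is a bijection between isomorphism classes of finite irreducible $A$-modules and of irreducible $L$-modules.
\end{itemize}
Moreover, every finite simple non-local Lie conformal algebra in the sense of \cite{DSK} is an ordinary Lie conformal algebra, hence a Virasoro or a current one.}
\medskip

In (i) one can neither keep the center nor omit passing to the derived algebra; see Examples \ref{exab} and \ref{excenter}. The homogeneous components of our symbols are rational functions, so multipliers such as $|p|$ are not covered.

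The statement is an analogue of Weil's theorem that a birational group law comes from an algebraic group \cite{W}. We borrow from that theorem the idea of recovering the missing elements as products of generic ones. Here the products are the coefficients in the expansion at infinity of $[a*b]$, which extends the left-straightening of \cite{BDK}. The main point, Lemma~\ref{key}, is that these coefficients have no poles as inputs of further brackets, because the other two terms of the Jacobi identity cannot produce any. The proof of (i) uses no classification result. The structure theory of \cite{BDK} enters only from Section~\ref{ssemi} on.

\section{Hopf algebra preliminaries}

\subsection{Symbols}\label{ssymb}

The base field $\kk$ is algebraically closed of characteristic zero, and $\dd$ is a Lie algebra of finite dimension $N\ge1$. We denote by $\Delta$ the coproduct of $H=U(\dd)$ and by $\fil^nH$ its canonical filtration.

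Let $\fa$ be a finite-dimensional Lie algebra. Symmetrization identifies $U(\fa)$ with the space of polynomial functions on $\fa^*$. If $C(\xi,\eta)$ is the Baker--Campbell--Hausdorff series, the product of $U(\fa)$ becomes the star product of \cite{G}:
\begin{equation}\label{star}
(f\star g)(p)=e^{\langle p,\,C(\pa_y,\pa_z)-\pa_y-\pa_z\rangle}f(y)g(z)\big|_{y=z=p}=\sum_{m\ge0}B_m(f,g)(p).
\end{equation}
Here $B_0(f,g)=fg$, and $B_m$ is a bidifferential operator with polynomial coefficients which lowers the degree by $m$.

Every Lie monomial in $C(\xi,\eta)-\xi-\eta$ involves both $\xi$ and $\eta$. This has two consequences. First, $B_m$ is a sum of terms $P\,\pa^\gamma f\,\pa^{\gamma'}g$ with $\deg P\le|\gamma|$. Second, if $\fa$ is a direct sum and one of $f,g$ does not depend on the variables of some summand, then these variables behave as parameters in $f\star g$.

\begin{remark}\label{principle}
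Consider a multilinear identity built from differential operators with polynomial coefficients and surjective linear substitutions, in which each argument is evaluated at a single point. If it holds for polynomials, then it holds for rational functions. Indeed, at a general point each argument may be replaced by a Taylor polynomial.
\end{remark}

Let $E(\fa)$ be the space of formal sums $f=\sum_{j\le n}f_j$, where $f_j$ is a rational function on $\fa^*$, homogeneous of degree $j$. The largest $j$ with $f_j\ne0$ is $\ord f$. By Remark~\ref{principle}, formula \eqref{star} makes $E(\fa)$ an associative algebra. It is a skew field, since $f\star f_n^{-1}$ equals $1$ plus terms of negative order when $n=\ord f$. Hence it contains the skew field of fractions $Q(\fa)$ of $U(\fa)$. This is a concrete form of Cohn's embedding \cite{Co}. An injective homomorphism of Lie algebras induces, by pulling back symbols, embeddings of both skew fields.

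Set $E_n=E(\dd^{\oplus n})$ and $Q_n=Q(\dd^{\oplus n})$, with variables $p_1,\dots,p_n\in\dd^*$. We write $E=E_1$, $Q=Q_1$, $E_0=\kk$. For $g,h\in E$ we have $g\otimes h=g(p_1)h(p_2)$ and $\Delta(g)=g(p_1+p_2)$. We view $E_n$ as a right $E$-vector space through $g\mapsto g(p_1+\dots+p_n)$, and similarly for $Q_n$. Both $Q$ and $E$ are flat over $H$.

An irreducible polynomial in $p_1,p_2$ is of \emph{type} $1$, $2$ or $12$ if it depends only on $p_1$, on $p_2$ or on $p_1+p_2$, respectively. For $T\subset\{1,2,12\}$, let $E_2^T$ consist of those $f\in E_2$ whose homogeneous components only have poles of the types in $T$. Differentiation creates no new poles, so $E_2^T$ is a subring. Moreover,
\[
E_2^T\cap E_2^{T'}=E_2^{T\cap T'},\qquad E_2^{\emptyset}=H\otimes H .
\]

\subsection{Expansion at infinity}

Let $x=(x_1,\dots,x_N)$ be the coordinates on the first copy of $\dd^*$, and $y$ the remaining variables. For a nonzero polynomial $D(x,y)$, let $\lc(D)\in\kk[y]$ be the coefficient of its lexicographically largest monomial in $x$. This is multiplicative in $D$. It does not change if $x$ is translated by a function of $y$, and it changes at most by a sign under $x\mapsto-x$.

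Every rational function $\phi=P/D$ has an expansion
\[
\phi=\sum_{\al\in\ZZ^N}x^\al\phi_\al(y)
\]
as an iterated Laurent series in $x_1^{-1},\dots,x_N^{-1}$. It is obtained by factoring out the leading term of $D$ and summing a geometric series. Therefore
\begin{equation}\label{lc}
\phi_\al\in\kk[y]\big[\lc(D)^{-1}\big].
\end{equation}
If $\phi$ is homogeneous of degree $j$, then $\phi_\al$ is homogeneous of degree $j-|\al|$, where $|\al|=\sum\al_i$. So we may define
\[
c_\al\colon E_{n+1}\to E_n,\qquad c_\al(f)=\sum_j(f_j)_\al .
\]

\begin{lemma}\label{calpha}
The maps $c_\al$ are homomorphisms of $E_n$-bimodules, where $E_n$ acts in the variables $y$. They have no common kernel, and $\ord c_\al(f)\le\ord f-|\al|$. Moreover $c_\al(E_2^{1,12})\subset H$.
\end{lemma}
\begin{proof}
Multiplication by an element of $E_n$ is given by differential operators in $y$ with coefficients in $\kk(y)$, and these commute with the expansion. The next two claims are clear. The last one follows from \eqref{lc}, as a product $D(x)D'(x+y)$ has constant leading coefficient.
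\end{proof}

\subsection{Straightening}

The map $u\otimes v\mapsto(u\otimes1)\Delta(v)$ is a linear automorphism of $H\otimes H$ preserving the total degree \cite{BDK}. By \eqref{star}, it sends a polynomial $\phi$ to $(J\phi)(p_1,p_1+p_2)$. Here $J=1+J_1+J_2+\cdots$, and $J_m$ is a differential operator with polynomial coefficients lowering the degree by $m$. The inverse of $J$ has the same form. For $f\in E_2$, set
\[
f^\flat(x,s)=J^{-1}\big(f(x,s-x)\big),\qquad \ka_\al(f)=c_\al(f^\flat)\in E .
\]
The same formulas, with $p_3$ as a parameter, define maps $\ka_\al\colon E_3\to E_2$.

\begin{lemma}\label{kappa}
The maps $\ka_\al$ have no common kernel, and $\ord\ka_\al(f)\le\ord f-|\al|$. Furthermore:
\begin{itemize}
\item[(i)] If $f\in E_2$ and $g\in E$, then $\ka_\al(f\star\Delta g)=\ka_\al(f)\star g$ and $\ka_\al(g\otimes1)=c_\al(g)\in\kk$.
\item[(ii)] If $f,g\in E_2$, then $\ka_\al\big(f(p_1,p_2)\star g(p_1+p_2,p_3)\big)=(\ka_\al(f)\otimes1)\star g$.
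\item[(iii)] If $f\in E_2^{1,2}$, then $\ka_\al(f)\in H$.
\item[(iv)] If $f\in E_2^{12}$, then $\ka_\al(f)=0$ unless $\al\in\NN^N$.
\item[(v)] If $f\in E_2^{1,12}$ and all $\ka_\al(f)$ lie in $H$, then $f\in E_2^1$.
\end{itemize}
\end{lemma}
\begin{proof}
The first sentence follows from Lemma~\ref{calpha}. The identities $(g\otimes 1)^\flat=g(x)$ and
\[
\big(f(p_1,p_2)\star g(p_1+p_2,p_3)\big)^\flat=f^\flat(x,s)\star g(s,p_3)
\]
hold for polynomials by definition, hence always by Remark~\ref{principle}. Together with Lemma~\ref{calpha} they give (i) and (ii).

In (iii), the denominators of $f^\flat$ have the form $D(x)D'(s-x)$, and we apply \eqref{lc}. In (iv), the components of $f^\flat$ are polynomial in $x$.

In (v), each component $\phi$ of $f^\flat$ has a denominator $D(x)D'(s)$, and its expansion has polynomial coefficients. Then $D(x)\phi$ is a polynomial in $x$ whose coefficients are polynomials in $s$. So $f^\flat$ only has poles in $x$, and $f\in E_2^1$.
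\end{proof}

\section{Non-local Lie pseudoalgebras}

\subsection{Definitions}

From now on, $K_n$ stands for either $Q_n$ or $E_n$, and $K=K_1$.

\begin{definition}
A \emph{non-local Lie pseudoalgebra} is a finite-dimensional left $K$-vector space $L$ with a $\kk$-bilinear map $L\times L\to K_2\otimes_KL$ such that
\begin{gather}
[ga*hb]=(g\otimes h)[a*b],\qquad [b*a]=-(\sigma\otimes_K\id)[a*b],\nonumber\\
[[a*b]*c]=[a*[b*c]]-((\sigma\otimes\id)\otimes_K\id)[b*[a*c]]\label{jacobi}
\end{gather}
for all $g,h\in K$ and $a,b,c\in L$. Here $\sigma$ exchanges $p_1$ and $p_2$, and \eqref{jacobi} holds in $K_3\otimes_KL$.
\end{definition}

Brackets are composed as in \cite{BDK}. Explicitly, in any basis of $L$, the coordinates of the three terms of \eqref{jacobi} are sums of products of the form
\begin{equation}\label{three}
\begin{gathered}
f(p_1,p_2)\star g(p_1+p_2,p_3),\qquad f(p_2,p_3)\star g(p_1,p_2+p_3),\\
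f(p_1,p_3)\star g(p_2,p_1+p_3),
\end{gathered}
\end{equation}
respectively, where $f,g\in K_2$ are coordinates of brackets. We denote by $z^k\in K_n$ the coordinates of $z\in K_n\otimes_KL$.

If $A$ is a Lie pseudoalgebra over $H$ of finite rank, i.e., $\dim_QQ\otimes_HA<\infty$, then $K\otimes_HA$ is a non-local Lie pseudoalgebra. We say that $L$ is \emph{local} if it has this form with $A$ finite. The module $A$ need not be free. When $N=1$ it can be taken free, and then locality means that the structure constants are polynomials in a suitable basis.

For $K$-subspaces $I,I'\subset L$, let $[I,I']$ be the smallest subspace $S$ such that $[I*I']\subset K_2\otimes_KS$. The \emph{centralizer} of $I$ is $\{v\in L\mid[I*v]=0\}$, and the center $Z(L)$ is the centralizer of $L$. Ideals, solvability and simplicity are defined as usual. We call $L$ \emph{perfect} if $[L,L]=L$, and \emph{semisimple} if it has no nonzero abelian ideals.

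An \emph{$L$-module} is a finite-dimensional $K$-space $M$ with an action $L\times M\to K_2\otimes_KM$ that makes $L\ltimes M$ a non-local Lie pseudoalgebra, with $M$ an abelian ideal. It is \emph{irreducible} if the action is nonzero and its only submodules are $0$ and $M$.

\subsection{Coefficients}

Write $\wh L=E\otimes_KL$, and $\wh A=E\otimes_HA$ for an $H$-module $A$. By Lemma~\ref{kappa}(i), the rule $\ka_\al(f\otimes v)=\ka_\al(f)v$ defines maps
\[
\ka_\al\colon E_2\otimes_E\wh L\to\wh L
\]
with no common kernel. We call the $\ka_\al(z)$ the \emph{coefficients} of $z$. If $z$ is a finite sum $\sum_{\al\in\NN^N}(x^\al\otimes1)\otimes v_\al$, its coefficients are the $v_\al$. So this notion extends left-straightening. We likewise have maps $\ka_\al\colon E_3\otimes_E\wh L\to E_2\otimes_E\wh L$, and Lemma~\ref{kappa}(ii) gives
\begin{equation}\label{pull}
\ka_\al([z*c])=[\ka_\al(z)*c],\qquad z\in E_2\otimes_E\wh L,\quad c\in\wh L .
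\end{equation}

\begin{lemma}\label{base}
Let $I,I'$ be subspaces of $L$, and $C$ the centralizer of $I$.
\begin{itemize}
\item[(i)] $E[I,I']=[EI,EI']$, and this space is spanned by the coefficients of the brackets $[a*b]$ with $a\in I$, $b\in I'$.
\item[(ii)] There is a nonzero $d\in H\otimes H$ such that the $E$-linear functionals
\begin{equation}\label{psi}
v\mapsto c_\beta\big([e*v]^k\star d\big)
\end{equation}
on $\wh L$, where $e$ runs over a basis of $I$, take values in $K$ on $L$. Their common kernel is $EC$, and it is the centralizer of $EI$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $S\subset\wh L$ be a subspace. An element lies in $E_2\otimes_ES$ exactly when its coefficients lie in $S$. This settles the case $K=E$. If $z\in Q_2\otimes_QL$, then for some nonzero $d\in H\otimes H$ we can write $dz$ as a finite sum $\sum(x^\al\otimes1)\otimes v_\al$ with $v_\al\in L$. The $v_\al$ span the smallest subspace carrying $z$, over either skew field.

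(ii) Let $e_j$ be a basis of $L$. If $K=E$, take $d=1$. If $K=Q$, choose $d$ so that all $[e*e_j]^k\star d$ lie in $H\otimes H$. The value of \eqref{psi} at $\sum\xi_je_j$ is $\sum_j\xi_j\star c_\beta([e*e_j]^k\star d)$, so the functional is defined over $K$. By Lemma~\ref{calpha}, the common kernels in $L$ and in $\wh L$ are the two centralizers.
\end{proof}

Using \eqref{jacobi}, \eqref{pull} and Lemma~\ref{base}(i), one sees as for Lie algebras that the bracket of two ideals and the centralizer of an ideal are ideals. In particular, a semisimple $L$ has no nonzero solvable ideals.

\section{Locality of the derived algebra}

\subsection{Poles and the Jacobi identity}

Denote by $X(L)\subset\wh L$ the $H$-submodule generated by the coefficients of all brackets $[a*b]$ with $a,b\in\wh L$. It spans $[\wh L,\wh L]$ over $E$. A homomorphism $L\to L_1$ maps $X(L)$ to $X(L_1)$.

\begin{lemma}\label{key}
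Let $v\in X(L)$ and $c\in\wh L$. In any basis of $\wh L$, the coordinates of $[v*c]$ lie in $E_2^{2,12}$, and those of $[c*v]$ lie in $E_2^{1,12}$.
\end{lemma}
\begin{proof}
By skew-symmetry it is enough to treat $[v*c]$. As $E_2^{2,12}$ is a subring containing $H\otimes1$, we may assume $v=\ka_\al([a*b])$. By \eqref{pull}, $[v*c]$ is then obtained by applying $\ka_\al$ to the \emph{right-hand} side of \eqref{jacobi}.

By \eqref{three}, the denominators occurring on that side are products of polynomials of the form
\[
D(p_2,p_3),\qquad D(p_1,p_3),\qquad D(p_1,p_2+p_3),\qquad D(p_2,p_1+p_3).
\]
Substitute $p_1=x$, $p_2=s-x$, $p_3=q$. These polynomials become
\[
D(s-x,q),\qquad D(x,q),\qquad D'(x,s+q),\qquad D''(x+q,s+q),
\]
where $D'(u,w)=D(u,w-u)$ and $D''(u,w)=D(w-u,u)$. The operator $J^{-1}$ creates no new poles.

Leading coefficients in $x$ are unaffected by translating $x$. So they are polynomials in $q$ in the first two cases, and polynomials in $s+q$ in the last two. By \eqref{lc}, the coordinates of $[v*c]$, as functions of $(s,q)$, only have poles of types $2$ and $12$.
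\end{proof}

\subsection{The canonical lattice}

\begin{theorem}\label{local}
Let $L$ be a non-local Lie pseudoalgebra with center $Z$, and let $A$ be the image of $X(L)$ in $\wh L/\wh Z$. Then $A$ is contained in the $H$-span of a basis of $L/Z$, and it is a finite Lie pseudoalgebra over $H$. The natural map $K\otimes_HA\to L/Z$ is an isomorphism onto the derived algebra of $L/Z$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{base}(ii) with $I=L$, and choose $m=\dim L/Z$ independent functionals among \eqref{psi}. They identify $L/Z$ with $K^m$, and $\wh L/\wh Z$ with $E^m$. If $v\in X(L)$, then $[e*v]^k\star d\in E_2^{1,12}$ by Lemma~\ref{key}. So the functionals take values in $H$ on $v$, by Lemma~\ref{calpha}. Thus $A\subset H^m\subset L/Z$, and $A$ is finite because $H$ is Noetherian.

Let $v,w\in A$ and $z=[v*w]$. By Lemma~\ref{key}, the coordinates of $z$ lie in
\[
E_2^{2,12}\cap E_2^{1,12}=E_2^{12}.
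\]
Hence $\ka_\al(z)=0$ unless $\al\in\NN^N$, by Lemma~\ref{kappa}(iv). The order of the coordinates of $\ka_\al(z)$ tends to $-\infty$ as $|\al|\to\infty$. On the other hand $\ka_\al(z)\in A\subset H^m$, and nonzero elements of $H$ have nonnegative order. So only finitely many coefficients of $z$ are nonzero, and
\[
z=\sum_\al(x^\al\otimes1)\otimes\ka_\al(z),
\]
as both sides have the same coefficients.

Since $H^{\otimes n}$ is a free right $H$-module, $H^{\otimes n}\otimes_HA$ embeds in $(H^{\otimes n})^m\subset E_n^m$. Therefore the bracket restricts to a map $A\otimes A\to(H\otimes H)\otimes_HA$, which satisfies the axioms of a Lie pseudoalgebra.

Finally, $K\otimes_HA\to K^m$ is injective by flatness. Its image and the derived algebra of $L/Z$ have the same $E$-span by Lemma~\ref{base}(i), so they coincide.
\end{proof}

When $L$ is already local, $X(L)$ is easily computed.

\begin{lemma}\label{converse}
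If $A$ is a torsion-free Lie pseudoalgebra of finite rank, then $X(K\otimes_HA)=[A,A]$.
\end{lemma}
\begin{proof}
The coefficients of brackets of elements of $A$ generate $[A,A]$. An arbitrary bracket in $\wh A$ is a sum of terms $\big((g\otimes h)\star u\big)\otimes c$, with $g,h\in E$, $u\in H\otimes H$ and $c\in[A,A]$. As $(g\otimes h)\star u\in E_2^{1,2}$, Lemma~\ref{kappa}(iii) shows that the coefficients of such a term lie in $Hc$.
\end{proof}

In the next two examples $K=E$, the Lie algebra $\dd$ is abelian, and $\phi\in E\setminus Q$. For instance, one may take $\phi=\exp(1/x_1)$.

\begin{example}\label{exab}
Let $L$ have basis $a,u,v$, with $[a*u]=1\otimes u$ and $[a*v]=\phi(p_1)\otimes v$. All brackets not given by these and skew-symmetry are zero. Then $Z(L)=0$ and $X(L)=Hu\oplus Hv$.

Suppose $L=\wh A$ with $A\subset L$ finite. Then $[A,A]=Hu\oplus Hv$, and $A$ contains an element $ga+hu+h'v$ with $g\ne0$. Bracketing it with $u$ and $v$ shows that $g$ and $g\phi$ are polynomials, contrary to $\phi\notin Q$. So $L$ is not local.
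\end{example}

\begin{example}\label{excenter}
Let $N=3$, and let $\g$ be a simple Lie algebra with Killing form $(\cdot|\cdot)$. Set $\nu_1=1$, $\nu_2=\phi$, $\nu_3=-(x_1+x_2\phi)/x_3$, so that $\sum x_i\nu_i=0$. Then
\[
[a*b]=1\otimes[a,b]+(a|b)\sum_i(x_i\otimes1)\otimes\nu_iz,\qquad a,b\in\g,
\]
defines a perfect central extension $L=(E\otimes\g)\oplus Ez$. The module $X(L)$ contains $z$ and $\phi z$, which are independent over $H$ but not over $E$. By Lemma~\ref{converse}, $L$ is not local.
\end{example}

\section{Perfect centerless pseudoalgebras and their modules}

Recall that torsion elements of a Lie pseudoalgebra over $H$ are central \cite{BDK}. Thus a centerless one is torsion-free.

\begin{theorem}\label{equiv}
The functor $A\mapsto K\otimes_HA$ is an equivalence from the category of perfect centerless finite Lie pseudoalgebras to that of perfect centerless non-local Lie pseudoalgebras. A quasi-inverse is $L\mapsto X(L)$.
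\end{theorem}
\begin{proof}
Let $A$ be finite, perfect and centerless. Clearing denominators shows that $Q\otimes_HA$ is centerless, and then so is $\wh A$ by Lemma~\ref{base}(ii). Lemma~\ref{converse} gives $X(K\otimes_HA)=A$, so that $K\otimes_HA$ is perfect.

Conversely, let $L$ be perfect and centerless, and set $A=X(L)$. By Theorem~\ref{local}, $A$ is finite and $L=K\otimes_HA$. Then $A$ is centerless, and $[A,A]=X(L)=A$ by Lemma~\ref{converse}. Both constructions are functorial.
\end{proof}

\begin{proposition}\label{simple}
Let $L=K\otimes_HA$ be as in Theorem~\ref{equiv}. If $I$ is a nonzero ideal of $L$, then $I\cap A$ is a nonzero ideal of $A$. Moreover, $L$ is simple, resp.\ semisimple, if and only if $A$ is.
\end{proposition}
\begin{proof}
The coefficients of $[a*b]$, for $a\in L$ and $b\in I$, lie in $A\cap EI=A\cap I$. They do not all vanish, as $Z(L)=0$. This proves the first claim. It follows that $L$ is simple, resp.\ semisimple, when $A$ is.

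Conversely, a nonzero ideal $I_0$ of $A$ spans a nonzero ideal $KI_0$ of $L$, which is abelian if $I_0$ is. So $A$ is semisimple when $L$ is. If $L$ is simple, then $K\otimes_HI_0=L$, and Lemma~\ref{converse} gives $A=X(L)=[I_0,I_0]\subset I_0$.
\end{proof}

We now turn to modules. For an $A$-module $V$, denote by $A\cdot V$ the submodule generated by the coefficients of the action, and by $V^A$ the set of vectors killed by $A$. We use the same notation for $L$-modules.

\begin{theorem}\label{modules}
Let $L=K\otimes_HA$ be as in Theorem~\ref{equiv}. Then $V\mapsto K\otimes_HV$ is an equivalence between finite $A$-modules with $A\cdot V=V$, $V^A=0$, and $L$-modules with $L\cdot M=M$, $M^L=0$. It induces a bijection between isomorphism classes of finite irreducible $A$-modules and of irreducible $L$-modules.
\end{theorem}
\begin{proof}
The conditions on $V$ and $M$ say exactly that $A\ltimes V$ and $L\ltimes M$ are perfect and centerless. The module $X(L\ltimes M)$ is generated by coefficients of brackets whose arguments lie in $L$ or in $M$. Hence it has the form $A\ltimes V$ with $V\subset M$. Module maps are the homomorphisms of semidirect sums which are the identity on the first summand and respect the second. So the equivalence follows from Theorem~\ref{equiv}.

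Irreducible modules satisfy the stated conditions. Let $M=K\otimes_HV$. If $V$ is irreducible, every nonzero submodule of $M$ meets $V$ by Proposition~\ref{simple}, applied to $L\ltimes M$. It therefore contains $V$ and equals $M$.

Conversely, let $M$ be irreducible, and let $V_0\subset V$ be a nonzero submodule. Then $K\otimes_H(A\ltimes V_0)=L\ltimes M$. By Lemma~\ref{converse}, $A\ltimes V=X(L\ltimes M)\subset A\ltimes V_0$, so that $V_0=V$.
\end{proof}

Our results also say something about ordinary pseudoalgebras.

\begin{corollary}
A simple Lie pseudoalgebra over $H$ of finite rank is finite.
\end{corollary}
\begin{proof}
If $A$ is such a pseudoalgebra, then $L=Q\otimes_HA$ is centerless, and $X(L)=[A,A]=A$ by Lemma~\ref{converse}. Apply Theorem~\ref{local}.
\end{proof}

\section{Semisimple non-local Lie pseudoalgebras}\label{ssemi}

A simple $L$ is perfect and centerless, so it is covered by Theorem~\ref{equiv}. A semisimple $L$ is centerless, but we have yet to show that it is perfect. We shall use the following result.

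\begin{theorem}[{\cite[Section 13]{BDK}}]\label{bdk}
\mbox{}
\begin{itemize}
\item[(a)] The finite simple Lie pseudoalgebras over $H$ are the $\Cur\g=H\otimes\g$, with $\g$ a finite-dimensional simple Lie algebra, and the $H\otimes_{U(\dd_0)}A_0$, with $\dd_0\subset\dd$ a subalgebra and $A_0$ one of the simple pseudoalgebras $W(\dd_0)$, $S(\dd_0,\chi)$, $H(\dd_0,\chi,\omega)$, $K(\dd_0,\theta)$.
\item[(b)] Every finite semisimple Lie pseudoalgebra is a direct sum of simple ones and of semidirect sums $W_i\ltimes\Cur\g_i$, with $\g_i$ simple and $W_i$ a subalgebra of $W(\dd)$.
\item[(c)] Every nonzero subalgebra of $W(\dd)$ is simple.
\end{itemize}
\end{theorem}

In particular, finite semisimple Lie pseudoalgebras are perfect.

\subsection{Non-local derivations}

Let $B$ be a finite Lie pseudoalgebra, contained in $H^r$ as an $H$-module, and assume that $[B,B]$ has rank $r$. We use coordinates with respect to the standard basis $e_1,\dots,e_r$ of $\wh B=E^r$.

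A \emph{derivation} of $\wh B$ is a $\kk$-linear map $\delta\colon\wh B\to E_2\otimes_E\wh B$ such that $\delta(gv)=(1\otimes g)\delta(v)$ for $g\in E$, and
\begin{equation}\label{der}
\delta*[y*z]=[\delta(y)*z]+((\sigma\otimes\id)\otimes_E\id)[y*\delta(z)].
\end{equation}
The derivations mapping $B$ to $(H\otimes H)\otimes_HB$ form the Lie pseudoalgebra $\Der B$. It is a subalgebra of $\gc B=\Hom_H(B,(H\otimes H)\otimes_HB)$, and it contains $\ad B$ as an ideal \cite[Section 10]{BDK}.

\begin{lemma}\label{bounded}
For every $v\in B$ there is an $n$ with the following property. If $\delta$ is a derivation of $\wh B$ such that all elements of $\delta(B)$ have coordinates in $E_2^1$, then the coordinates of $\delta(v)$ lie in $E\otimes\fil^nH$.
\end{lemma}
\begin{proof}
All $c_\beta(\delta(v)^k)$ lie in $H$, and we must bound their degree. Fix $y,z\in B$, and write $[y*z]=\sum(x^\al\otimes1)\otimes w_\al$. Each $e_k$ has a nonzero $H$-multiple in $B$. So the coordinates of $[e_k*z]$ lie in $Q\otimes H$, and those of $[y*e_k]$ lie in $H\otimes Q$. Let $m$ bound their degrees in the second, resp.\ first, variable, as well as all $|\al|$ with $w_\al\ne0$. Notice that $m$ does not depend on $\delta$.

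Consider a coordinate of the left-hand side of \eqref{der}:
\[
T=\sum_\al p_2^\al\star\delta(w_\al)^k(p_1,p_2+p_3).
\]
Its homogeneous components are polynomials in $p_2,p_3$. They have degree at most $m$ in $p_2$ when $p_2+p_3$ is kept fixed, by the bound $\deg P\le|\gamma|$ following \eqref{star}. By \eqref{der}, they are also sums of a term of degree at most $m$ in $p_3$ and a term of degree at most $m$ in $p_2$.

For $\xi\in\dd^*$, let $U$ and $V$ be the derivatives along $\xi$ in the variables $p_2$ and $p_3$. We have shown that $T$ is killed by $(U-V)^{m+1}$ and by $(UV)^{m+1}$. These two binary forms are coprime, so the ideal they generate contains all forms of degree $3m+2$. Hence $U^{3m+2}T=V^{3m+2}T=0$ for every $\xi$, and $T$ has total degree at most $6m+2$ in $p_2,p_3$. Now
\[
c_\beta(T)=\sum_\al(x^\al\otimes1)\,\Delta\big(c_\beta(\delta(w_\al)^k)\big),
\]
and straightening preserves the total degree. So all $c_\beta(\delta(w_\al)^k)$ lie in $\fil^{6m+2}H$.

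As $y,z$ vary, the $w_\al$ generate $[B,B]$. Given $v\in B$, we may thus write $hv=\sum h_iw_i$, where $0\ne h\in H$, $h_i\in H$, and the $w_i$ are among these generators. Then $h\star c_\beta(\delta(v)^k)=\sum h_i\star c_\beta(\delta(w_i)^k)$, which gives the required bound.
\end{proof}

\begin{proposition}\label{derivations}
The pseudoalgebra $\Der B$ is finite. Let $\delta$ be a derivation of $\wh B$ such that every element of $\delta(B)$ has coordinates in $E_2^{1,12}$ and coefficients in $B$. Then $\delta$ is given by an element of $E\otimes_H\Der B$.
\end{proposition}
\begin{proof}
By Lemma~\ref{bounded}, evaluation on a finite set of generators of $B$ embeds $\Der B$ in a finite direct sum of copies of $H\otimes\fil^nH$. So $\Der B$ is finite.

Let $\delta$ be as stated, and $v\in B$. By Lemma~\ref{kappa}(v), the coordinates of $\delta(v)$ lie in $E_2^1$, hence in $E\otimes H$ by Lemma~\ref{bounded}. After straightening, $\delta(v)$ is a finite sum $\sum_i(g_i\otimes1)\otimes v_i$, with $v_i\in H^r$ and with $g_i\in E$ linearly independent over $\kk$. Its coefficients $\sum_ic_\al(g_i)v_i$ lie in $B$. As the maps $c_\al\colon E\to\kk$ have no common kernel, all $v_i$ lie in $B$.

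Thus $\delta$ restricts to an $H$-linear map from $B$ to $E\otimes_H\big((H\otimes H)\otimes_HB\big)$. Since $B$ is finitely presented and $E$ is flat, $\delta\in E\otimes_H\gc B$.

The submodule $\Der B\subset\gc B$ is the kernel of an $H$-linear map to a finite sum of copies of $H^{\otimes3}\otimes_HB$, namely the defect of \eqref{der} on pairs of generators. By flatness, $E\otimes_H(H^{\otimes3}\otimes_HB)$ embeds in $(E\otimes H\otimes H)^r\subset E_3^r$. So \eqref{der} says that $\delta$ is killed by the scalar extension of this map. By flatness again, $\delta\in E\otimes_H\Der B$.
\end{proof}

\subsection{Semisimple pseudoalgebras are perfect}

Recall that $W(\dd)=H\otimes\dd$ has the bracket
\[
[a*b]=(1\otimes1)\otimes[a,b]+(b\otimes1)\otimes a-(1\otimes a)\otimes b,\qquad a,b\in\dd .
\]

\begin{lemma}\label{noabelian}
If $a\in E\otimes_HW(\dd)$ satisfies $[a*a]=0$, then $a=0$.
\end{lemma}
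\begin{proof}
Suppose $a\ne0$, and let $v(p)$ be its homogeneous component of highest degree. This is a nonzero rational function with values in $\dd$. The leading term of $[a*a]=0$ reads
\[
\langle p_1,v(p_2)\rangle\,v(p_1)=\langle p_2,v(p_1)\rangle\,v(p_2).
\]
So the general values of $v$ are proportional, and $v(p)=\psi(p)\pa$ for a nonzero $\pa\in\dd$ and a nonzero function $\psi$. The equation becomes $\langle p_1-p_2,\pa\rangle=0$, which is absurd.
\end{proof}

\begin{theorem}\label{perfect}
Every semisimple non-local Lie pseudoalgebra $L$ is perfect.
\end{theorem}
\begin{proof}
Let $P$ be the term at which the derived series of $L$ stabilizes, and $C$ its centralizer. The ideal $C\cap P$ is abelian, hence zero. Then $C$ embeds in the solvable quotient $L/P$, so $C=0$. By Lemma~\ref{base}, $\wh P$ has zero centralizer in $\wh L$, and $\wh L/\wh P$ is solvable. We must show that this quotient vanishes.

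As $Z(L)=0$, Theorem~\ref{local} shows that $B=X(L)\cap\wh P$ is a finite Lie pseudoalgebra contained in $P$. It contains $X(P)$, which spans $\wh P$. Hence $\wh B=\wh P$, and $[B,B]=X(P)$ has the same rank $r$ as $B$. Being finite and torsion-free, $B$ embeds in $H^r$. So the previous subsection applies. Set $D=\Der B$. Since $B$ is centerless, we may view it as an ideal of $D$. Its centralizer in $D$ is zero, and by Lemma~\ref{base}(ii) so is that of $\wh B$ in $\wh D$.

Let $a\in\wh L$ and $v\in B$. The coordinates of $[a*v]$ lie in $E_2^{1,12}$ by Lemma~\ref{key}, and its coefficients lie in $X(L)\cap\wh P=B$. By Proposition~\ref{derivations}, $a$ acts on $\wh B$ as a unique element $\theta(a)\in\wh D$. The map $\theta\colon\wh L\to\wh D$ is $E$-linear and injective, and it is the identity on $\wh B$. By the Jacobi identity, $(\id\otimes\theta)[a*b]-[\theta(a)*\theta(b)]$ has zero bracket with $\wh B$. By \eqref{pull}, its coefficients centralize $\wh B$, so it vanishes. Thus $\theta$ is a homomorphism.

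Next, $D$ is semisimple. Indeed, let $I$ be an abelian ideal of $D$. Then $E(I\cap B)$ is an abelian ideal of $\wh D$, hence of $\wh L$. So $K(I\cap B)$ is an abelian ideal of $L$, and $I\cap B=0$. Then $I$ centralizes $B$, and $I=0$.

Decompose $D$ as in Theorem~\ref{bdk}(b). Having zero centralizer, $B$ meets, hence contains, every simple direct summand and every ideal $\Cur\g_i$. So $D/B$ is a quotient of $\bigoplus W_i$. By Theorem~\ref{bdk}(c), it is isomorphic to the direct sum of some of the $W_i$. Therefore $\wh L/\wh P$ embeds in a direct sum of copies of $E\otimes_HW(\dd)$. By Lemma~\ref{noabelian}, it has no nonzero abelian subalgebra. As it is solvable, it is zero.
\end{proof}

\section{Non-local Lie conformal algebras}\label{sconf}

In this section $H=\kk[\pa]$ and $K=E=\kk((\pa^{-1}))$. Following \cite{DSK}, a \emph{non-local Lie conformal algebra} is an $H$-module $R$ with a map $R\otimes R\to R((\la^{-1}))$ satisfying
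\begin{gather}
\{\pa a_\la b\}=-\la\{a_\la b\},\quad\{a_\la\pa b\}=(\la+\pa)\{a_\la b\},\quad\{b_\la a\}=-\{a_{-\la-\pa}b\},\nonumber\\
\{a_\la\{b_\mu c\}\}=\{\{a_\la b\}_{\la+\mu}c\}+\{b_\mu\{a_\la c\}\}.\label{dsk}
\end{gather}
Negative powers of $\la+\pa$ are expanded in nonnegative powers of $\pa$.

Identity \eqref{dsk} is understood as follows. Elements of the space
\[
R_{\la,\mu}=R[[\la^{-1},\mu^{-1},(\la+\mu)^{-1}]][\la,\mu]
\]
are series $\sum_{n\le n_0}u_n$, with $u_n\in R[\la^{\pm1},\mu^{\pm1},(\la+\mu)^{-1}]$ homogeneous of degree $n$. The three terms of \eqref{dsk} are required to be expansions of elements of $R_{\la,\mu}$, in the regions $|\mu|\gg|\la|$, $|\la|\gg|\la+\mu|$ and $|\la|\gg|\mu|$ respectively. The identity is to hold in $R_{\la,\mu}$.

The center of $R$ is $\{v\in R\mid\{R_\la v\}=0\}$. The derived algebra $R'$ is the $H$-submodule generated by the coefficients of all $\la$-brackets. Both are ideals. No bound is imposed on the degree in $\pa$ of these coefficients, so that $R$ does not obviously fall within our setting.

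\begin{theorem}\label{conformal}
Let $R$ be a non-local Lie conformal algebra which is finite over $H$ and has zero center. Then $\{a_\la b\}\in R[\la]$ for all $a,b\in R'$.
\end{theorem}
\begin{proof}
Torsion elements are central by sesquilinearity, so $R$ is free. Extend the bracket to a map $\wh R\otimes\wh R\to R((\la^{-1}))$ by
\[
\{ga_\la hb\}=g(-\la)\,h(\la+\pa)\{a_\la b\},\qquad g,h\in E .
\]
The extension is again skew-symmetric. Let $Z\subset\wh R$ be the subspace of elements having zero bracket with $R$, and set $L=\wh R/Z$. Then $R$ embeds in $L$. Choose a basis $e_i\in R$ of $L$, and write
\[
\{{e_i}_\la e_j\}\equiv\sum_kg_{ij}^k(\la,\pa)e_k\pmod Z,\qquad g_{ij}^k\in E((\la^{-1})).
\]

We first claim that each $g_{ij}^k$ is the expansion, for large $\la$, of an element of $E_2$ with poles only along $\la$, $\pa$ and $\la+\pa$. Take $a\in R$, $t\in\kk$, and a linear map $\ell\colon R\to\kk$ such that $\ell\circ\pa=t\ell$. Then
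\[
\varphi(v)=\ell\big(\{a_\la v\}\big)\big|_{\la=\pa-t}
\]
is an $E$-linear functional on $\wh R$. The maps $\ell$ separate the points of $R$. So these functionals have common kernel $Z$, and they span the dual of $L$. Moreover,
\[
\varphi\big(\{b_\mu c\}\big)=\ell\big(\{a_\la\{b_\mu c\}\}\big)\big|_{\la=\pa-t},\qquad b,c\in R .
\]
Before the substitution, the right-hand side is the expansion for large $\mu$ of an element of $\kk_{\la,\mu}\subset E_2$. The shift by $t$ is given by Taylor's formula. It converges in $E_2$, creates no new poles and commutes with the expansion. This proves the claim.

Setting $\la=-p_1$ and $\pa=p_1+p_2$, we obtain a skew-symmetric pseudobracket $L\times L\to E_2\otimes_EL$. The coefficient $\ka_\al([a*b])$ is, up to sign, the coefficient of $\la^\al$ in $\{a_\la b\}$.

Let us check the Jacobi identity on basis elements. Let $t_1,t_2,t_3\in E_3\otimes_EL$ be the compositions corresponding to the three terms of \eqref{dsk}, written in the variables $\la,\mu,\pa$. Their homogeneous components only have poles along
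\[
\la,\quad\mu,\quad\la+\mu,\quad\pa,\quad\la+\pa,\quad\mu+\pa,\quad\la+\mu+\pa .
\]
Expand each component in a Laurent series at $\pa=0$. The coordinates of $t_i$ become formal sums $\sum\pa^ju_{j,n}$, with $u_{j,n}\in\kk[\la^{\pm1},\mu^{\pm1},(\la+\mu)^{-1}]$ homogeneous of degree $n$. Expanding the $u_{j,n}$ further, in the $i$-th of the above regions, gives the image in $L$ of the $i$-th term of \eqref{dsk}; this follows from sesquilinearity, since $Z$ is central. The second expansion is injective on each $u_{j,n}$. So the Laurent expansion of $t_i$ at $\pa=0$ is the image in $L$ of that term, viewed as an element of $R_{\la,\mu}$. Hence $t_1=t_2+t_3$, and $L$ is a non-local Lie pseudoalgebra.

If $v\in\wh R$ is central modulo $Z$, then the coefficients of $\{a_\la v\}$ lie in $R\cap Z=0$ for all $a\in R$. Thus $L$ is centerless. Since $R'\subset X(L)$, Theorem~\ref{local} shows that $[a*b]\in(H\otimes H)\otimes_HX(L)$ for $a,b\in R'$. This means that $\{a_\la b\}$ is a polynomial in $\la$.
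\end{proof}

\begin{example}
For the bracket \eqref{potvir} on $R=\kk[\pa]u$, the derived algebra is $\kk[\pa]\pa u$, which is the Virasoro conformal algebra. The bracket of $R$ itself is not polynomial, and $R$ is not simple.
\end{example}

\section{Classification of semisimple non-local Lie pseudoalgebras and of their irreducible modules}

We can now collect our results.

\begin{theorem}\label{main}
Let $K$ be either $Q$ or $E$.
\begin{itemize}
\item[(i)] The functor $A\mapsto K\otimes_HA$ is an equivalence between finite semisimple Lie pseudoalgebras over $H$ and semisimple non-local Lie pseudoalgebras. The pseudoalgebra $A$ is recovered from $L=K\otimes_HA$ as $X(L)$.
\item[(ii)] The simple non-local Lie pseudoalgebras are exactly the $K\otimes_HA$ with $A$ as in Theorem~\ref{bdk}(a). Two of them are isomorphic only if the corresponding pseudoalgebras $A$ are.
\item[(iii)] If $A$ is finite and semisimple, every irreducible $K\otimes_HA$-module is isomorphic to $K\otimes_HV$ for a finite irreducible $A$-module $V$, unique up to isomorphism. All modules of this form are irreducible.
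\item[(iv)] Every finite simple non-local Lie conformal algebra has a polynomial $\la$-bracket. It is isomorphic to the Virasoro conformal algebra or to $\Cur\g$, with $\g$ a simple Lie algebra.
\end{itemize}
\end{theorem}
\begin{proof}
Semisimple objects are centerless. They are perfect by Theorem~\ref{bdk} in the finite case, and by Theorem~\ref{perfect} in the non-local one. So (i) and (ii) follow from Theorem~\ref{equiv} and Proposition~\ref{simple}, and (iii) follows from Theorem~\ref{modules}.

In (iv), the algebra $R$ has zero center and $R'=R$. By Theorem~\ref{conformal} it is a finite simple Lie conformal algebra in the usual sense, and these are classified in \cite{DK}.
\end{proof}

\begin{remark}
Part (iii) reduces the non-local representation theory to the modules $V$ studied in \cite{CK,BDK1,BDK2,BDK3,D}, but its proof does not use their description. A reader combining it with \cite{D} should note that the list given there for currents of type $H$ appears to omit the modules in which the transversal element is only conformally symplectic. For example, let $\dd$ have basis $t,\pa_1,\pa_2$ with $[t,\pa_i]=\pa_i$ and $[\pa_1,\pa_2]=0$. Let $[e*e]=r\otimes_He$, where $r=\pa_1\otimes\pa_2-\pa_2\otimes\pa_1$. For $e*v=(r+t\otimes1+c)\otimes_Hv$, the module axiom reduces to $[\Delta(t),r]=-c\,r$. It holds for $c=-2$, although $\ad t$ is not symplectic.
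\end{remark}

\end{document}
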